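\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Mod}{Mod}
\newcommand{\Ecog}{\operatorname{E-cograde}_{\omega}}
\newcommand{\Tcog}{\operatorname{T-cograde}_{\omega}}
\newcommand{\sEcog}{\operatorname{s.E-cograde}_{\omega}}
\newcommand{\sTcog}{\operatorname{s.T-cograde}_{\omega}}
\newcommand{\Pid}{\mathcal{P}_{\omega}(R)\text{-}\mathrm{id}_R\,}
\newcommand{\Ipd}{\mathcal{I}_{\omega}(S)\text{-}\mathrm{pd}_S\,}

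\begin{document}

\title[The dual Auslander--Bridger approximation theorem]
{A Short Proof of the Dual Auslander--Bridger Approximation Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a semidualizing bimodule $_R\omega_S$ over arbitrary rings, we give a short proof of
the dual Auslander--Bridger approximation theorem of Tang and Huang. The module
approximating $M$ is obtained in one step, as the module of $0$-cocycles of
$\omega\otimes_SP$, where $P$ resolves a truncation of the complex that computes
$\Ext_R(\omega,M)$. The same method yields a converse of the theorem and a short proof
of the symmetry of the strong cograde conditions.
\end{abstract}

\maketitle

\section{\bf Introduction}

Grade conditions on $\Ext$-modules are a basic source of approximations in stable module
theory. Suppose that $M$ is a finitely generated module over a two-sided noetherian ring
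$\Lambda$, and that $\Ext^i_\Lambda(M,\Lambda)$ has grade at least $i$ for
$1\leqslant i\leqslant n$. The approximation theorem of Auslander and Bridger
(\cite[Theorem 2.41]{AB}, \cite[Proposition 3.8]{FGR}) provides a map from $M$ to a module
of projective dimension at most $n$ which induces isomorphisms on
$\Ext^i_\Lambda(-,\Lambda)$ for these $i$. Their proof goes through spherical filtrations;
see \cite[Section 3]{Ot} for a recent account. Working with the semidualizing bimodules of
Holm and White \cite{HW}, Tang and Huang developed a dual theory in \cite{TH1,TH2,TH3},
where grade is replaced by cograde. Our subject is their dual approximation theorem
\cite[Theorem 6.3]{TH2}. They prove it by induction on $n$, resolving the modules
$\Ext^i_R(\omega,M)$ one at a time and gluing the resulting pieces together. We show that
no gluing is needed if one resolves the complex whose cohomology these modules are.

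Here is the plan of the paper.

In Section 2, we fix the notation and recall, with proofs, three standard facts.

In Section 3, we prove the theorem in its full generality: if
$\Tor_j^S(\omega,\Ext^i_R(\omega,M))=0$ for $0\leqslant j<i\leqslant n$, then there is a
map $f:U\to M$ such that $U$ has a coresolution of length at most $n$ by
$\omega$-projective modules and $\Ext^i_R(\omega,f)$ is bijective for
$1\leqslant i\leqslant n$ (Theorem \ref{thm:main}). Besides the standard facts, the proof
uses one dimension shifting lemma. No result of \cite{TH1,TH2,TH3} is used.

In Section 4, which is not needed for the main theorem, we apply the same lemma twice more.
We show that the cograde hypothesis is equivalent to the existence of such approximations
for each of the integers $1,\dots,n$. We also recover the $\Tor$-version of the theorem and
the symmetry of the strong cograde conditions (\cite[Theorems 6.4 and 6.9]{TH2}).

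\section{\bf Preliminaries}

All rings are associative with identity, and $\Mod R$ is the category of left $R$-modules.
Complexes are cochain complexes unless they carry lower indices, and functors are applied to
them termwise.

\begin{df}[\cite{HW}]
A bimodule $_R\omega_S$ is {\bf semidualizing} if it has the following properties.
\begin{enumerate}
\item[(L)] $_R\omega$ has a resolution by finitely generated projective modules, the
homothety $S\to\Hom_R(\omega,\omega)$ is bijective, and
$\Ext_R^{\geqslant1}(\omega,\omega)=0$.
\item[(R)] $\omega_S$ has a resolution by finitely generated projective modules, the
homothety $R\to\Hom_{S^{op}}(\omega,\omega)$ is bijective, and
$\Ext_{S^{op}}^{\geqslant1}(\omega,\omega)=0$.
\end{enumerate}
\end{df}

We fix such a bimodule and abbreviate
$$(-)_*=\Hom_R(\omega,-),\qquad T_j=\Tor_j^S(\omega,-),\qquad T_{-1}=0.$$
The functor $\omega\otimes_S-$ is left adjoint to $(-)_*$, with unit
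$\mu_N:N\to(\omega\otimes_SN)_*$ and counit $\theta_M:\omega\otimes_SM_*\to M$.

The modules $\omega\otimes_SP$ with $_SP$ projective are the {\bf $\omega$-projective}
modules, and form the class $\mathcal P_\omega(R)$. The modules $I_*$ with $_RI$ injective
are the {\bf $\omega$-injective} modules, and form the class $\mathcal I_\omega(S)$. We
write $\Pid U\leqslant n$ if there is an exact sequence $0\to U\to W^0\to\cdots\to W^n\to0$
with all $W^i\in\mathcal P_\omega(R)$, and $\Ipd V\leqslant n$ if there is an exact sequence
$0\to V_n\to\cdots\to V_0\to V\to0$ with all $V_i\in\mathcal I_\omega(S)$.

\begin{df}[\cite{TH2}]
The {\bf $\Ext$-cograde} of $M\in\Mod R$ and the {\bf $\Tor$-cograde} of $N\in\Mod S$ are
\begin{align*}
\Ecog M&=\inf\{i\geqslant0\mid\Ext^i_R(\omega,M)\neq0\},\\
\Tcog N&=\inf\{j\geqslant0\mid T_j(N)\neq0\},
\end{align*}
where $\inf\emptyset=\infty$. For the {\bf strong} cogrades, $\sEcog M\geqslant n$ means
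that all quotients of $M$ have $\Ext$-cograde at least $n$, and $\sTcog N\geqslant n$ means
that all submodules of $N$ have $\Tor$-cograde at least $n$.
\end{df}

The next three lemmas are well known.

\begin{lem}\label{lem:proj}
If $P\in\Mod S$ is projective, then $\mu_P$ is bijective and
$\Ext_R^{\geqslant1}(\omega,\omega\otimes_SP)=0$.
\end{lem}

\begin{proof}
For $P=S$ this is part of (L). The finiteness condition in (L) makes every
$\Ext^i_R(\omega,-)$ commute with direct sums, so both assertions pass to free modules and
to their direct summands.
\end{proof}

\begin{lem}\label{lem:acyclic}
Let $0\to U\to W^0\to W^1\to\cdots$ be exact in $\Mod R$, with
$\Ext_R^{\geqslant1}(\omega,W^k)=0$ for all $k$. Then $\Ext_R^i(\omega,U)\cong H^i(W_*)$ for
$i\geqslant1$, naturally with respect to morphisms of such sequences.
\end{lem}

\begin{proof}
Put $Z^i=\Ker(W^i\to W^{i+1})$. Connecting homomorphisms, which are natural, give
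\[H^i(W_*)=\Coker\big((W^{i-1})_*\to(Z^i)_*\big)\cong\Ext^1_R(\omega,Z^{i-1})
\cong\Ext^i_R(\omega,U).\qedhere\]
\end{proof}

\begin{lem}\label{lem:res}
For any complex $X$ in $\Mod S$ and any integer $n$, there is a chain map $p:P\to X$ such
that all $P^i$ are projective, $P^i=0$ for $i>n$, and $H^i(p)$ is bijective for
$i\leqslant n$.
\end{lem}

\begin{proof}
Put $P^i=0$ for $i>n$. For $i=n,n-1,\dots$ choose a projective module $P^i$ with an
epimorphism
$$(p^i,d^i):P^i\longrightarrow
K^i:=\{(x,y)\in X^i\oplus P^{i+1}\mid dx=p^{i+1}y,\ d^{i+1}y=0\}.$$
This defines a complex $P$ and a chain map $p$. Let $i\leqslant n$. If $x\in X^i$ is a
cocycle, then $(x,0)\in K^i$, so $x$ is the image of a cocycle. If $y\in P^i$ is a cocycle
with $p^iy=dx$, then $(x,y)\in K^{i-1}$, so $y$ is a coboundary.
\end{proof}

\section{\bf The Approximation Theorem}

The following dimension shift is the elementary step behind the K\"unneth spectral sequence
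(cf. \cite[Theorem 5.6.4]{We}). We do not need the spectral sequence itself.

\begin{lem}\label{lem:shift}
Let $X$ be a complex in $\Mod S$ with $T_j(X^i)=0$ for all $i$ and all $j\geqslant1$. Put
$H^i=H^i(X)$, $C^i=\Coker(X^{i-1}\to X^i)$ and
$$D^i_0=H^i(\omega\otimes_SX)\subseteq T_0(C^i),\qquad D^i_j=T_j(C^i)\quad(j\geqslant1).$$
Then for all $i$ and all $j\geqslant0$ there is an exact sequence
$$T_j(H^i)\to D^i_j\to D^{i+1}_{j+1}\to T_{j-1}(H^i),$$
whose first map is induced by the inclusion $H^i\subseteq C^i$.
\end{lem}

\begin{proof}
With $B=\Img(X^i\to X^{i+1})$, we have exact sequences
$$0\to H^i\to C^i\to B\to0\qquad\text{and}\qquad0\to B\to X^{i+1}\to C^{i+1}\to0.$$
For $j\geqslant1$, the second gives $T_j(B)\cong D^{i+1}_{j+1}$, and the assertion is a piece
of the long exact sequence of the first.

For $j=0$, right exactness of the tensor product shows that $D^i_0$ is the kernel of the
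composite
$$\omega\otimes_SC^i\xrightarrow{\ a\ }\omega\otimes_SB\xrightarrow{\ b\ }
\omega\otimes_SX^{i+1}.$$
As $a$ is surjective, $0\to\Ker a\to D^i_0\to\Ker b\to0$ is exact. Finally, $\Ker a$ is the
image of $T_0(H^i)$, and $\Ker b\cong T_1(C^{i+1})=D^{i+1}_1$.
\end{proof}

This suffices for the main theorem, which is \cite[Theorem 6.3]{TH2}.

\begin{thm}\label{thm:main}
Suppose that $M\in\Mod R$ and $n\geqslant1$ satisfy $\Tcog\Ext^i_R(\omega,M)\geqslant i$ for
$1\leqslant i\leqslant n$. Then there is a homomorphism $f:U\to M$ in $\Mod R$ such that
\begin{enumerate}
\item $\Pid U\leqslant n$;
\item $\Ext^i_R(\omega,f)$ is bijective for $1\leqslant i\leqslant n$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $I$ be an injective resolution of $M$, and let $p:P\to I_*$ be given by Lemma
\ref{lem:res}, so that $H^i(P)\cong\Ext^i_R(\omega,M)$ for $1\leqslant i\leqslant n$. Put
$W=\omega\otimes_SP$, and let $q:W\to I$ be the chain map adjoint to $p$; thus
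$q_*\cdot\mu_P=p$. Restricting $q^0$ to cocycles gives
$$f:\ U:=\Ker(W^0\to W^1)\longrightarrow\Ker(I^0\to I^1)=M.$$

(1) Let $1\leqslant m\leqslant n$. For $m\leqslant i\leqslant n$ we have $i-m<i$, so
$T_{i-m}(H^i(P))=0$ by hypothesis. Hence Lemma \ref{lem:shift}, applied to $X=P$, gives
monomorphisms
$$H^m(W)=D^m_0\hookrightarrow D^{m+1}_1\hookrightarrow\cdots\hookrightarrow
D^{n+1}_{n+1-m}.$$
The last term is zero because $P^{n+1}=0$. Therefore
\begin{equation}\label{eq:cores}
0\to U\to W^0\to W^1\to\cdots\to W^n\to0
\end{equation}
is exact, and every $W^i$ is $\omega$-projective.

(2) The maps $f,q^0,q^1,\dots$ form a morphism from \eqref{eq:cores} to
$0\to M\to I^0\to I^1\to\cdots$. By Lemmas \ref{lem:proj} and \ref{lem:acyclic}, $\mu_P$ is an
isomorphism of complexes and, for $i\geqslant1$, the map $\Ext^i_R(\omega,f)$ is identified
with $H^i(q_*)=H^i(p)\cdot H^i(\mu_P)^{-1}$. This is bijective for $i\leqslant n$ by the
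choice of $p$.
\end{proof}

\begin{rem}
Tang and Huang already tensor a projective resolution of the single module
$\Ext^n_R(\omega,M)$ with $\omega$ and take a kernel, and we owe this device to their proof.
Resolving a dual complex and dualizing back is also familiar from the theory of maximal
Cohen--Macaulay approximations \cite{Bu}. Our contribution is to apply the device once, to
the complex $I_*$.

In \cite{TH2}, after a separate treatment of $n=1$, each inductive step forms a push-out to
kill the lower $\Ext$-modules, approximates the resulting module, joins this to the previous
approximation by a pull-back, and bounds the dimension by a relative horseshoe lemma.
Bijectivity is then checked by diagram chases, separately in degrees below $n$ and in degree
$n$. None of these steps occurs above: the coresolution of $U$ is explicit, and bijectivity
is built into $p$. Note also that only condition (L) has been used.
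\end{rem}

\section{\bf Applications to Cograde Conditions}

So far we have used the left half of the sequence in Lemma \ref{lem:shift}. Its right half
gives a converse of Theorem \ref{thm:main}. A related converse for spherical filtrations over
noetherian rings is due to Otake \cite[Section 3]{Ot}.

\begin{prop}\label{prop:converse}
For $M\in\Mod R$ and $n\geqslant1$, the following are equivalent.
\begin{enumerate}
\item $\Tcog\Ext^k_R(\omega,M)\geqslant k$ for $1\leqslant k\leqslant n$.
\item For each $1\leqslant k\leqslant n$ there is a map $f_k:U_k\to M$ such that
$\Pid U_k\leqslant k$ and $\Ext^i_R(\omega,f_k)$ is bijective for $1\leqslant i\leqslant k$.
\end{enumerate}
\end{prop}

\begin{proof}
$(1)\Rightarrow(2)$ is Theorem \ref{thm:main}.

$(2)\Rightarrow(1)$ Assume inductively that the inequality holds for all indices smaller than
$k$. Let $W=(W^0\to\cdots\to W^k)$ be a coresolution of $U_k$ by $\omega$-projective modules,
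and put $X=W_*$. By Lemma \ref{lem:proj} and the adjunction identity
$\theta_{\omega\otimes_SP}\cdot(1_\omega\otimes\mu_P)=1$, the terms of $X$ are projective and
$\omega\otimes_SX\cong W$. By Lemma \ref{lem:acyclic}, $H^i(X)\cong\Ext^i_R(\omega,M)$ for
$1\leqslant i\leqslant k$. So for $1\leqslant m\leqslant k$, Lemma \ref{lem:shift} and the
induction hypothesis give epimorphisms
$$0=H^m(W)\cong D^m_0\twoheadrightarrow\cdots\twoheadrightarrow D^k_{k-m}.$$
Since $X^{k+1}=0$, the last term is $T_{k-m}(H^k(X))$. Thus $\Tcog H^k(X)\geqslant k$.
\end{proof}

For the remaining results we need the equally well known counterpart of Lemma
\ref{lem:proj} (cf. \cite[Lemma 4.1]{HW}).

\begin{lem}\label{lem:inj}
If $I\in\Mod R$ is injective, then $\theta_I$ is bijective and $T_j(I_*)=0$ for
$j\geqslant1$.
\end{lem}

\begin{proof}
Let $Q$ be a resolution of $\omega_S$ by finitely generated projective modules. The rule
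$x\otimes h\mapsto(\varphi\mapsto h(\varphi(x)))$ defines an isomorphism of complexes
$$Q\otimes_SI_*\cong\Hom_R(\Hom_{S^{op}}(Q,\omega),I).$$
By (R), the only cohomology of $\Hom_{S^{op}}(Q,\omega)$ is a copy of $R$ in degree $0$,
generated by the augmentation. Since $\Hom_R(-,I)$ is exact, taking homology gives both
assertions.
\end{proof}

\begin{rem}\label{rem:dual}
(1) Apart from Lemmas \ref{lem:proj} and \ref{lem:inj}, the arguments in this paper are
formal. They apply to any functor $F:\mathcal B\to\mathcal A$ between abelian categories with
a right adjoint $G$, provided that $\mathcal B$ has enough projectives, $\mathcal A$ has
enough injectives, and those two lemmas hold. One reads $F$, $G$, $L_jF$ and $R^iG$ for
$\omega\otimes_S-$, $(-)_*$, $T_j$ and $\Ext^i_R(\omega,-)$. (Elements are not needed in
Lemma \ref{lem:res}: $K^i$ is the object of $i$-cocycles of the mapping cone of $p$, and the
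construction makes this cone exact in degrees at most $n$.)

(2) In particular, they apply to $(-)_*:(\Mod R)^{op}\to(\Mod S)^{op}$, whose right adjoint is
$\omega\otimes_S-$. This interchanges Lemmas \ref{lem:proj} and \ref{lem:inj}, $\Ext$ and
$\Tor$, and submodules and quotients. So each of our proofs also proves the dual statement.

(3) Let $\Lambda$ be two-sided noetherian, and take
$F=\Hom_{\Lambda^{op}}(-,\Lambda):\operatorname{mod}\Lambda^{op}\to
(\operatorname{mod}\Lambda)^{op}$ on finitely generated modules. Then Theorem \ref{thm:main}
becomes the theorem of Auslander and Bridger in the form recalled in Section 1.
\end{rem}

By Remark \ref{rem:dual}(2), Theorem \ref{thm:main} yields \cite[Theorem 6.4]{TH2}:

\begin{thm}
Suppose that $N\in\Mod S$ and $n\geqslant1$ satisfy $\Ecog\Tor_i^S(\omega,N)\geqslant i$ for
$1\leqslant i\leqslant n$. Then there is a homomorphism $g:N\to V$ in $\Mod S$ such that
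$\Ipd V\leqslant n$ and $\Tor_i^S(\omega,g)$ is bijective for $1\leqslant i\leqslant n$.
\end{thm}

The next lemma is equivalent to \cite[Corollary 6.6(2)]{TH2}, which is deduced there from the
approximation theorem. A standard splitting argument proves it directly.

\begin{lem}\label{lem:split}
Let $Y\in\Mod S$ and $r\geqslant0$. If $\Tcog Y\geqslant r$ and $\Ecog T_r(Y)\geqslant r+1$,
then $T_r(Y)=0$.
\end{lem}

\begin{proof}
Put $T=T_r(Y)$. Take a projective resolution $Q$ of $Y$, and put $W_j=\omega\otimes_SQ_j$,
$B_j=\Img(W_{j+1}\to W_j)$ and $B_{-1}=0$. By adjunction,
$$\Ext^i_R(W_j,T)\cong\Hom_S(Q_j,\Ext^i_R(\omega,T))=0\qquad(0\leqslant i\leqslant r).$$
Since $\Tcog Y\geqslant r$, the sequences $0\to B_j\to W_j\to B_{j-1}\to0$ are exact for
$0\leqslant j<r$. They give monomorphisms
$$\Ext^1_R(B_{r-1},T)\hookrightarrow\cdots\hookrightarrow\Ext^{r+1}_R(B_{-1},T)=0.$$
Hence $0\to T\to W_r/B_r\to B_{r-1}\to0$ splits, and $T$ is a quotient of $W_r$. But
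$\Hom_R(W_r,T)=0$, so $T=0$.
\end{proof}

We conclude with \cite[Theorem 6.9]{TH2}. The last paragraph of the proof follows Tang and
Huang. Lemma \ref{lem:shift} replaces their use of approximations and their separate
treatment of $n=1$ by means of the cotranspose.

\begin{thm}
For $n\geqslant1$, the following are equivalent.
\begin{enumerate}
\item $\sEcog\Tor_i^S(\omega,N)\geqslant i$ for all $N\in\Mod S$ and
$1\leqslant i\leqslant n$.
\item $\sTcog\Ext^i_R(\omega,M)\geqslant i$ for all $M\in\Mod R$ and
$1\leqslant i\leqslant n$.
\end{enumerate}
\end{thm}

\begin{proof}
By Remark \ref{rem:dual}(2), it suffices to prove $(1)\Rightarrow(2)$. By induction we may
assume (2) for $1\leqslant i<n$. Let $I$ be an injective resolution of $M$, and let $Y$ be a
submodule of $\Ext^n_R(\omega,M)$. Then $\Tcog Y\geqslant n-1$: this is trivial for $n=1$,
and otherwise follows from $\Ext^n_R(\omega,M)\cong\Ext^{n-1}_R(\omega,I^0/M)$. It remains to
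show that $T_{n-1}(Y)=0$.

By Lemma \ref{lem:inj}, we may apply Lemma \ref{lem:shift} to $X=I_*$, and
$\omega\otimes_SX\cong I$. Here $H^i=\Ext^i_R(\omega,M)$, so $T_{i-2}(H^i)=0$ for
$1\leqslant i<n$. We obtain epimorphisms
$$0=H^1(I)\cong D^1_0\twoheadrightarrow\cdots\twoheadrightarrow D^n_{n-1}.$$
Since $Y\subseteq H^n\subseteq C^n$, the map $T_{n-1}(Y)\to T_{n-1}(C^n)$ factors through
$D^n_{n-1}=0$.

Thus $T_{n-1}(Y)$ is a quotient of $T_n(C^n/Y)$, and (1) gives
$\Ecog T_{n-1}(Y)\geqslant n$. Now $T_{n-1}(Y)=0$ by Lemma \ref{lem:split}.
\end{proof}

\end{document}
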